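\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Imm{\mathrm{Imm}}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}

\begin{document}

\title{Schur positivity of $A_2$-web immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the $A_2$-web immanants with the components of the Steinberg variety on which the nilpotent operator has cube zero. We deduce that web immanants of generalized Jacobi-Trudi matrices are Schur positive, which answers a question of Pylyavskyy. The other components extend the positivity properties of web immanants to products of any number of minors.
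\end{abstract}

\maketitle

\section{Introduction}

Temperley-Lieb immanants were introduced by Rhoades and Skandera \cite{RS1}. They are nonnegative on totally nonnegative matrices, and products of two complementary minors expand positively in them. They are also Schur positive on generalized Jacobi-Trudi matrices. This was shown in \cite{RS2} by recognizing them as Kazhdan-Lusztig immanants and applying a theorem of Haiman \cite{H}. It led to the Schur positivity results of \cite{LPP}, and a proof by crystals was later found in \cite{NP}.

Pylyavskyy \cite{P} used Kuperberg's $A_2$-webs \cite{K} to define web immanants, which play the same role for products of three minors. He proved their total nonnegativity and asked whether they are Schur positive. Haiman's theorem does not decide this, since webs are not dual canonical \cite{KK}.

We prove that every web immanant is Schur positive. To each component of the Steinberg variety we attach an immanant, and we show that these are Schur positive, totally nonnegative, and adapted to products of $k$ minors for every $k$. Our main result, Theorem \ref{thm:main}, says that for $k=3$ they are exactly the web immanants.

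Several ideas come from earlier work. Lam and Rietsch \cite{LR} obtained Schubert positivity from the effectivity of Mirkovi\'c-Vilonen cycles, and Section \ref{sec:st} is a finite-dimensional form of that argument. The varieties in Section \ref{sec:mult} are matrix models of such cycles; for their products and for the Chevalley action by divisors see \cite{BKK, BGL}. The Temperley-Lieb basis was recently compared with these cycles by Guo, Kang, Liu and Xiong \cite{GKLX}. Fontaine, Kamnitzer and Kuperberg \cite{FKK} showed that webs are unitriangular with, but different from, the geometric Satake basis for $SL_3$. Our comparison is with the Howe dual side, where no correction terms appear. Proving this is the main difficulty, and it is done in Section \ref{sec:rig}. That argument was suggested by the tropical description of cycles in \cite{GS} and by the behavior of broken lines in a cluster chamber \cite{GHKK}.

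In Section \ref{sec:st} we define Steinberg immanants and prove their positivity properties. In Section \ref{sec:web} we state the main theorem and derive Schur positivity for web immanants and for monomial immanants with parts at most three. In Section \ref{sec:lad} we attach to each irreducible web a curve in a positroid variety. In Section \ref{sec:rig} we study the deformations of this curve. In Section \ref{sec:mult} we complete the proof of the main theorem. Section \ref{sec:con} discusses Kazhdan-Lusztig immanants and what remains open.

\section{Steinberg immanants} \label{sec:st}

For an $n \times n$ matrix $X=(x_{a,b})$ and $w \in S_n$ put $x_w = x_{1,w(1)} \dotsm x_{n,w(n)}$. An {\it immanant} is a linear combination of the $x_w$. A {\it generalized Jacobi-Trudi matrix} is a matrix $H=(h_{\lambda_a-\mu_b})$, where $\lambda, \mu$ are partitions with at most $n$ parts and the $h_j$ are the complete homogeneous symmetric functions. We call an immanant {\it Schur positive} if its value on every such $H$ is a nonnegative combination of Schur functions.

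A {\it boundary labeling} $g$ with $k$ colors is a pair of ordered partitions $(I_1, \ldots, I_k)$ and $(J_1, \ldots, J_k)$ of $[n]$ with $|I_c|=|J_c|$. Empty blocks are allowed. It gives a product of complementary minors $$\Delta_g(X) = \prod_c \Delta_{I_c,J_c}(X).$$ The span of these products has dimension $\sum_{\nu_1 \leq k} (f^\nu)^2$, where $f^\nu$ is the number of standard tableaux of shape $\nu \vdash n$; see \cite{DKR, RS3}.

Consider triples $(u,F,F')$, where $F_0 \subset \dots \subset F_n$ and $F'_0 \supset \dots \supset F'_n$ are complete flags in $\C^n$ and $u$ is an operator preserving both. Put $\ell_a = F_a/F_{a-1}$ and $\ell'_b = F'_{b-1}/F'_b$. The triples with $u$ nilpotent form the {\it Steinberg variety} $\cN$. Its $n!$ components are the closures of the conormal bundles to the $GL_n$-orbits on pairs of flags. All have dimension $n^2-n$, and $(f^\nu)^2$ of them have generic Jordan type $\nu$; see \cite[Chapter 3]{CG}.

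Fix distinct numbers $\zeta_1, \zeta_2, \ldots$ and let $P_s(t) = \prod_{c=1}^k (t-s\zeta_c)$. Let $\cS_g$ be the variety of quadruples $(s,u,F,F')$ such that $s \neq 0$, $P_s(u)=0$, and $u$ acts by $s\zeta_c$ on $\ell_a$ for $a \in I_c$ and on $\ell'_b$ for $b \in J_c$. Its fibers over the $s$-line are irreducible of dimension $n^2-n$. The fiber of its closure over $s=0$ is therefore an effective cycle $$[\cS_g]_0 = \sum_\Lambda m_\Lambda(g) [\Lambda],$$ where $\Lambda$ runs over the components of $\cN$ on which $u^k=0$.

A permutation $w$ is a labeling with $I_c=\{c\}$ and $J_c=\{w(c)\}$. On $\cS_w$ the pair of flags stays in one orbit $O_w$, and $O_e$ is the open orbit. Over $O_w$ the limit of $\cS_w$ is the conormal bundle, with multiplicity one. Its other components lie over the boundary of $O_w$. So the matrix $(m_\Lambda(w))$ is unitriangular, and we can define the {\it Steinberg immanants} $\Imm_\Lambda$ by $$x_w = \sum_\Lambda m_\Lambda(w)\, \Imm_\Lambda(X).$$ Equivalently, $\Imm_\Lambda = \sum_w f_\Lambda(w) x_w$, where $[\Lambda] = \sum_w f_\Lambda(w) [\cS_w]_0$.

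\begin{theorem} \label{thm:st}
Let $n$ and $k$ be arbitrary.
\begin{enumerate}
\item We have $\Delta_g = \sum_\Lambda m_\Lambda(g)\, \Imm_\Lambda$ for every boundary labeling $g$.
\item The $\Imm_\Lambda$ with $u^k=0$ on $\Lambda$ form a basis of the span of products of $k$ complementary minors.
\item Every $\Imm_\Lambda$ is Schur positive.
\item Every $\Imm_\Lambda$ is nonnegative on totally nonnegative matrices.
\end{enumerate}
\end{theorem}

\begin{example}
For $n=2$ the component $u=0$ gives the determinant, and the other component gives $x_{1,2}x_{2,1}$. The limit of $\cS_e$ is the sum of the two components, in agreement with $x_{1,1}x_{2,2} = \det X + x_{1,2}x_{2,1}$.
\end{example}

\begin{proof}
Fix $\lambda, \mu$ and an integer $M > \max(n,\lambda_1)$. Add to the data $(s,u,F,F')$, with $P_s(u)=0$, a linear map $\C^M \to \C^n$ whose image generates $\C^n$ under $u$. Then divide by the free action of $GL_n$. The result is a closed subvariety of a double flag bundle over the Quot scheme of length $n$ quotients of $(\C[t]/P_s)^M$. In particular it is projective over the $s$-line, and its tautological bundle $\cV$ is globally generated. Let $\hat \Lambda$ and $\hat \cS_g$ be the subvarieties obtained from $\Lambda$ and $\cS_g$. The construction is a smooth pullback followed by a free quotient, so $[\hat \cS_g]_0 = \sum m_\Lambda(g) [\hat \Lambda]$. Consider the class $$\Gamma = \prod_a c_1(\ell_a)^{M-1-\lambda_a} \prod_b c_1(\ell'_b)^{\mu_b} \sum_\nu s_\nu(\cV)\, s_\nu,$$ whose coefficients are symmetric functions.

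We claim that the integral of $\Gamma$ over a fiber of $\hat \cS_g$ is $\Delta_g(H)$. This fiber is a product over the colors. The factor for $c$ is the double flag bundle over the Grassmannian of rank $m=|I_c|$ quotients of $\C^M$. By the Cauchy identity $\Gamma$ factors in the same way, so we may treat one color. Let $y_1, \ldots, y_m$ be the Chern roots, and number the rows in $I_c$ and the columns in $J_c$ from $1$ to $m$. Pushing forward to the Grassmannian gives $$\frac{\det(y_i^{M-1-\lambda_a})}{\det(y_i^{a-1})} \cdot \frac{\det(y_i^{\mu_b})}{\det(y_i^{m-b})} \cdot \prod_i \sum_j h_j y_i^j.$$ To integrate over the Grassmannian, multiply by $\frac{1}{m!}\prod_{i \neq j}(y_i-y_j)$ and take the coefficient of $\prod y_i^{M-1}$. The denominators cancel, and expanding the two numerators gives $\det(h_{\lambda_a-\mu_b})$. This proves the claim.

Integrals are constant in a flat projective family, so $$\Delta_g(H) = \sum_\Lambda m_\Lambda(g) \int_{\hat \Lambda} \Gamma.$$ Taking for $g$ all permutations shows that
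\begin{equation} \label{eq:int}
\Imm_\Lambda(H) = \int_{\hat \Lambda} \Gamma.
\end{equation}
For suitable $\lambda, \mu$ the entries of $H$ are algebraically independent, and (1) follows. Part (2) follows from (1) by comparing dimensions.

The exponents $M-1-\lambda_a$ weakly increase and the $\mu_b$ weakly decrease. Hence the monomial in $\Gamma$ is a product of top Chern classes of the bundles $\cV/F_a$ and $\cV/F'_b$. A product of Schur classes of globally generated bundles has nonnegative degree on any projective variety \cite[Example 12.1.7]{Fu}. So \eqref{eq:int} gives (3).

For (4), let $z_{[i,j]} \in \C S_n$ be the sum of all permutations of the interval $[i,j]$. If $X$ is totally nonnegative, then $\sum x_w w$ is a nonnegative combination of products of such elements \cite{Ste1}. It suffices to show that $f_\Lambda$, extended linearly, is nonnegative on these products.

Consider the triples $(u,F,F')$ in which $u$ is only required to preserve $F'$. Let $p$ be the map that forgets $F'_i, \ldots, F'_{j-1}$. It is a proper map between smooth varieties of equal dimension. The operator $p^*p_*$ commutes with specialization \cite[Chapter 10]{Fu}, so it sends $[\cS_w]_0$ to $\sum_v [\cS_{vw}]_0$, where $v$ runs over the permutations of $[i,j]$. Since $p^{-1}p(\cN)=\cN$, pullbacks of the cycles in question have the expected dimension. Thus $p^*p_*$ preserves effectivity. The value of $f_\Lambda$ on a product of elements $z_{[i,j]}$ is therefore the coefficient of $[\cS_e]_0$ in an effective cycle. By unitriangularity, this is the multiplicity of the component $u=0$ in that cycle.
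\end{proof}

\section{Web immanants and Schur positivity} \label{sec:web}

A {\it web} is a planar graph in a disk, with trivalent inner vertices and univalent boundary vertices, oriented so that each vertex is a source or a sink. Edges ending on the boundary are {\it legs}. A web is {\it irreducible} if it has no closed loops and no interior faces with two or four sides.

Let $D$ be an irreducible web with $n$ boundary sources on the left and $n$ boundary sinks on the right, each numbered from the top. For a boundary labeling $g$ with three colors, let $L_{D,g}$ be the set of {\it consistent labelings}. These are the proper edge colorings of $D$ in which the legs at the sources in $I_c$ and at the sinks in $J_c$ have color $c$. We use only the following property of the web immanants $\Imm_D$, which determines them.

\begin{theorem}[{\cite[Theorem 5.1]{P}}] \label{thm:P}
The $\Imm_D$ form a basis of the span of products of three complementary minors, and $\Delta_g = \sum_D |L_{D,g}|\, \Imm_D$.
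\end{theorem}

In particular the functions $g \mapsto |L_{D,g}|$ are linearly independent. The following is our main result. It is proved in Section \ref{sec:mult}.

\begin{theorem} \label{thm:main}
There is a bijection $D \mapsto \Lambda_D$ from the irreducible webs to the components of $\cN$ on which $u^3=0$, such that $$m_{\Lambda_D}(g) = |L_{D,g}| \quad \text{for all } g, \qquad \Imm_D = \Imm_{\Lambda_D}.$$
\end{theorem}

Together with Theorem \ref{thm:st} it answers the question in \cite[Section 8]{P}.

\begin{corollary} \label{cor:schur}
Every web immanant is Schur positive.
\end{corollary}

The {\it monomial immanant} $\Imm^\nu$ is $\sum \phi^\nu(w) x_w$, where the class function $\phi^\nu$ has Frobenius characteristic $m_\nu$. Stembridge \cite{Ste2} conjectured that these are Schur positive; for hooks see \cite{Mc}. The annular reduction in the next proof is standard, cf. \cite{SW, P2}.

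\begin{corollary}
If $\nu_1 \leq 3$, then $\Imm^\nu$ is a nonnegative combination of web immanants, and hence is Schur positive.
\end{corollary}

\begin{proof}
Let $\tau=(\tau_1,\tau_2,\tau_3)$ and $\tau^g = \prod \tau_c^{|I_c|}$. Sum over the $g$ with $I_c=J_c$ for all $c$. The Littlewood-Merris-Watkins identity \cite{MW} and the dual Cauchy identity give $$\sum_g \tau^g \Delta_g = \sum_{\nu_1 \leq 3} e_\nu(\tau)\, \Imm^\nu.$$ So we must show that each $\sum_g |L_{D,g}| \tau^g$ is a nonnegative combination of the $e_\nu(\tau)$.

Close $D$ up in an annulus. The sum counts its colorings, with a factor $\tau_c^{\pm 1}$ for each edge of color $c$ crossing the seam, according to direction. Moving a vertex across the seam multiplies this count by $e_3^{\pm 1}$. The count is respected by Kuperberg's rules, applied in a disk: a loop is $3$, a bigon is twice an edge, and a square is the sum of its two resolutions. By Euler's formula some rule applies unless the web is a union of essential circles. Each such circle contributes $e_1$ or $e_2/e_3$. The sum is thus a nonnegative combination of monomials in $e_1, e_2, e_3^{\pm 1}$. Since it is a polynomial in $\tau$, no negative power of $e_3$ occurs.
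\end{proof}

\section{Ladders and curves} \label{sec:lad}

\subsection{Ladders}

A {\it weight} is a vector $d \in \{0,1,2,3\}^N$ with sum $3r$. A web $W$ of weight $d$ is drawn below a line with positions $1, \ldots, N$. At position $i$ it has a leg directed toward the line if $d_i=1$, a leg directed away from it if $d_i=2$, and no leg otherwise.

A {\it state} of weight $d$ is a sequence $g$ of subsets $g_i \subset \{1,2,3\}$ with $|g_i|=d_i$, in which each color occurs $r$ times. Let $W(g)$ be the number of proper edge colorings in which the color of the leg at $i$ lies in $g_i$ if $d_i=1$, and outside $g_i$ if $d_i=2$.

A {\it step} at position $i$ changes $(d_i,d_{i+1})=(p,q)$ to $(p-a,q+a)$, where $a \geq 1$. It is a ladder rung in the sense of \cite{CKM}. We use four kinds of steps.
\begin{enumerate}
\item A {\it slide} has $p=3$ or $q=0$, and $a=p-q$. It exchanges the two positions.
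\item A {\it cup} has $(p,q)=(3,0)$ and $a \in \{1,2\}$. It adds an edge joining the two positions.
\item A $\mathsf Y$-{\it step} has $(p,q)=(2,0)$ or $(3,1)$, and $a=1$. It splits a leg in two.
\item An $\mathsf H$-{\it step} has $(p,q)=(2,1)$ and $a=1$. It joins the two legs by a new edge.
\end{enumerate}
For $c \in g_{i+1} \setminus g_i$, let $g^c$ be obtained from $g$ by moving $c$ from $g_{i+1}$ to $g_i$. Put $(\Phi_i W)(g) = \sum_c W(g^c)$. In each of the four cases, if the step turns $W_0$ into $W$, then
\begin{equation} \label{eq:step}
W = \frac{1}{a!} \Phi_i^a W_0
\end{equation}
as functions on states.

\begin{lemma} \label{lem:steps}
Every irreducible web is obtained from the empty web of weight $(3^r,0^{N-r})$ by a sequence of steps, with all intermediate webs irreducible.
\end{lemma}

\begin{proof}
Undoing a step preserves irreducibility and lowers $\sum i d_i$, so it is enough to find a step to undo. If no slide can be undone, then all the $3$s come first and all the $0$s come last. If the web is nonempty, choose a connected component whose legs are consecutive. If it is a single edge, we undo a cup.

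Otherwise let $n_j$ be the numbers of corners of its boundary faces. Euler's formula gives $\sum_j (3-n_j) \geq 6$. The face between the last leg and the first contributes at most $2$, so the others contribute at least $4$. The number $n_j$ is odd exactly when the two adjacent legs have equal weights. Suppose that neither a $\mathsf Y$-step nor an $\mathsf H$-step can be undone. Then a face between equal weights contributes at most $0$, a face between weights $(2,1)$ at most $1$, and a face between weights $(1,2)$ at most $-1$. The last two kinds alternate, so the total is at most $1$. This is a contradiction.
\end{proof}

\subsection{Plabic graphs}

Fix such a sequence of steps for $W$. We build a plabic graph $G(W)$ and an $r \times N$ matrix $y(W)$ over $\C[t]$, with columns $v_1, \ldots, v_N$. Start from $N$ lollipops and the matrix $(\mathrm{Id} \mid 0)$. A slide moves a lollipop past its neighbor and replaces $(v_i,v_{i+1})$ by $(-v_{i+1},v_i)$. Any other step adds a bridge of weight $$b = \varepsilon\, t^{p-q-a}, \qquad \varepsilon \in \C^*,$$ and replaces $v_{i+1}$ by $v_{i+1}+bv_i$. We write this operation as right multiplication by $x_i(b)$.

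All other edges have weight $1$. The boundary measurement of $G(W)$ is then the Pl\"ucker vector of $y(W)$; see \cite[Section 7]{L}. Up to lollipops and bivalent vertices, $G(W)$ is the bipartite graph $W$. Positions of weight $0$ carry zero columns, and columns at positions of weight $3$ split off as direct summands.

For an interior face $f$, the {\it face weight} $\omega_f$ is the alternating product of the edge weights around $f$. We choose the convention in which bridges above $f$ are in the numerator and bridges below $f$ are in the denominator.

From now on we equip $\C$ with a complete nontrivial non-archimedean absolute value, for instance through a field isomorphism with $\C_p$.

\begin{lemma} \label{lem:faces}
The graph $G(W)$ is reduced. For an interior face $f$ with $|f|$ sides we have $\omega_f = \varepsilon_f\, t^{(|f|-6)/2}$, and the constants $\varepsilon$ can be chosen so that all $|\varepsilon_f|<1$.
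\end{lemma}

\begin{proof}
Consider a component of $W$ with at least one inner vertex. Its dual is a disk tiled by equilateral triangles, with at least six at each interior vertex. This disk is CAT(0), cf. \cite{FKK}. A trip of the plabic graph follows a straight strip of triangles, whose midline is a geodesic. So no trip is closed, meets itself or returns to its starting leg, and two trips share at most one edge. By Postnikov's criterion \cite[Theorem 13.2]{Po} the graph is reduced.

For any face $f$, let $|f|$ count its corners at trivalent vertices. Let $e(f)$ be the total exponent of $t$ on the bridges above $f$, minus that on the bridges below $f$. We claim that every face, except the one containing the two ends of the line, satisfies $$|f| - 2e(f) + \sum (3+d''-d') = 6.$$ The sum is over the arcs of the line contained in $f$, and $d',d''$ are the weights of the legs at the left and right ends of the arc.

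For the new face above a bridge, $(|f|,e,d',d'')$ is one of $$(2,0,1,2),\ (1,-1,1,1),\ (1,-1,2,2),\ (0,-2,2,1),\ (0,-1,1,2),$$ and the claim holds. The old faces change as follows.
\begin{itemize}
\item In an $\mathsf H$-step, each side face gains a corner and its arc term drops by $1$. The face below gains two corners and loses an arc term equal to $2$.
\item In a $\mathsf Y$-step, both adjacent faces gain a corner. For one of them the arc term drops by $1$. For the other, the arc term and $e$ both rise by $1$.
\item For a cup, the arc terms of the surrounding face rise by twice the exponent of the bridge.
\end{itemize}
This proves the claim. An interior face has no arcs, so $e(f)=(|f|-6)/2$.

Each interior face is closed by an $\mathsf H$-step, whose constant occurs in the numerator of $\varepsilon_f$. We choose that constant small enough, given the earlier ones.
\end{proof}

We always choose the constants in this way. Since $W$ is irreducible, every $\omega_f$ is then a polynomial in $t$ with absolute value less than $1$ on the unit disk.

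We need three results of Muller and Speyer \cite[Theorem 7.1 and Appendix B]{MS}. Let $G$ be a reduced plabic graph. Let $T$ be its torus of edge weights, modulo the gauge transformations that fix all matching monomials. Let $\Pi$ be the cone over its open positroid variety, with the origin removed.
\begin{enumerate}
\item[(M1)] The boundary measurement map is an open embedding $T \to \Pi$.
\item[(M2)] On $T$, each Pl\"ucker coordinate that is not identically zero has the form $\Delta_J = \chi_J Q_J$. Here $\chi_J$ is a character, and $Q_J$ is an integer polynomial in the $\omega_f$ with constant term $1$.
\item[(M3)] There is a family of sets $J$, one for each face, such that the $\chi_J$ form a basis of the character lattice and each $\chi_J^{-1}$ extends to a regular function on $\Pi$.
\end{enumerate}
In (M2), $\chi_J$ is the weight of an extreme element in the lattice of matchings with boundary $J$. In (M3), the sets $J$ are the face labels and the $\chi_J^{-1}$ are twisted Pl\"ucker coordinates. The two conventions for $\omega_f$ correspond to the left and right twists, so the statements hold for either one.

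\subsection{The curve of a web}

For a matrix $Y$ over $\C[t]/t^3$ with columns $v_1, \ldots, v_N$, let $V_j$ be the submodule generated by $v_j, \ldots, v_N$. Let $\cY_d$ be the closed set of matrices with $$\dim V_j \leq d_j + \dots + d_N \quad \text{for all } j.$$ We write $\bar y$ for $y$ modulo $t^3$.

For a matrix of rank $r$ over a field containing $\C(t)$, extend the columns by $v_{l+N}=t^3v_l$. Let $\pi(m)$ be the least $l \geq m$ such that $v_m$ lies in the span of $v_{m+1}, \ldots, v_l$. This is a bijection of $\mathbb Z$, and the open positroid varieties are the loci where it is constant. The set $$B_j = \{ l \geq j : \pi^{-1}(l) < j \}$$ indexes the lexicographically first basis among $v_j, v_{j+1}, \ldots$. Put $\Theta_j = \det(v_l)_{l \in B_j}$. Up to signs and powers of $t$, the $\Theta_j$ are the Grassmann necklace minors. Regular functions on $\Pi$ are polynomials in the Pl\"ucker coordinates and the inverses of these minors.

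\begin{lemma} \label{lem:curve}
Let $W$ be irreducible of weight $d$, and let $y=y(W)$.
\begin{enumerate}
\item For $1 \leq j \leq N$ we have $\dim V_j(\bar y) = d_j + \dots + d_N$, and $\Theta_j(y)$ is a nonzero constant times $t^{d_1+\dots+d_{j-1}}$.
\item Suppose that a step at $i$ turns $W$ into an irreducible web. Then $V_i/V_{i+2}$ is the direct sum of the submodules generated by $v_i$ and $v_{i+1}$, which have lengths $d_i$ and $d_{i+1}$.
\item If this is an $\mathsf H$-step, then $\pi(i)>\pi(i+1)>i+1$. Modulo the span of the $v_l$ with $l \in B_i \setminus \{i,i+1\}$ we have
\begin{equation} \label{eq:rel0}
v_{\pi(i+1)} \equiv \beta_0 v_{i+1}, \qquad v_{\pi(i)} \equiv \gamma_0 v_i + \delta_0 v_{i+1},
\end{equation}
where $\beta_0 \in \C^* t$, $\gamma_0 \in \C^* t^2$, and $\delta_0 \in t^2\C[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for the empty web. Assuming (1) for $W$, we prove (2) and (3) for $W$, and then (1) for the next web. By (1), the $v_l$ with $l \in B_j$ form a basis of $\sum_{l \geq j} \C[t] v_l$, because their determinant matches the colength of this module.

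Consider an $\mathsf H$-step. If $\pi(i)<\pi(i+1)$, then $x_i(b)$ does not raise the rank of any cyclic interval of columns. But both graphs are reduced and the bridge adds a face, so the dimension of the positroid variety goes up. Hence $\pi(i)>\pi(i+1)$. Also $\pi(i+1)>i+1$, since $d_{i+1} \neq 0$. This gives \eqref{eq:rel0} with $\gamma_0=\pm\Theta_{i+1}/\Theta_i$, $\beta_0=\pm\Theta_{i+2}/\Theta_{i+1}$ and $\delta_0 \in \C[t]$.

After the bridge is added, the minor on the old set $B_{i+1}$ is $\pm(\gamma_0-b\delta_0)\Theta_i$. Apply (M2) to this minor on the new graph, regarding $b$ as a variable. The face weights are polynomial in $b$, and the minor is nonzero at $b=0$. So $\chi_J$ does not involve $b$, and $$1 - b\delta_0/\gamma_0 = Q_J \big/ \big(Q_J|_{b=0}\big).$$ Now let $b=\varepsilon$. By Lemma \ref{lem:faces}, the numerator and denominator on the right are polynomials in $t$ that do not vanish at $t=0$. Hence $t^2$ divides $\delta_0$, which proves (3). Part (2) follows for an $\mathsf H$-step, since \eqref{eq:rel0} is a presentation of $V_i/V_{i+2}$. For the other steps (2) is clear, because $v_{i+1}=0$ or $v_i$ splits off.

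A slide clearly preserves (1). A bridge changes $V_j$, $B_j$ and $\Theta_j$ only for $j \equiv i+1 \pmod N$. By (2), the vector $v_{i+1}+bv_i$ generates a submodule of length $q+a$ in $V_i/V_{i+2}$. The new $B_{i+1}$ is $B_i$ with $i$ replaced by $\pi(i+1)$. So the new $\Theta_{i+1}$ is $\pm b\,\Theta_i\Theta_{i+2}/\Theta_{i+1}$, which is a constant times $t^{p-a}\Theta_i$.
\end{proof}

\section{Rigidity} \label{sec:rig}

Let $\cO$ be the Tate algebra of power series converging on $|t| \leq 1$. It is a principal ideal domain. For $0<\rho \leq 1$, let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$ on its fraction field, and put $\|\cdot\|=|\cdot|_1$. For $f \neq 0$, the function $\log |f|_\rho$ is continuous and piecewise linear in $\log \rho$. It is convex on any range of radii that contains no pole of $f$. If $f \in \cO$ and $\|f-ct^m\|<|c|$, then $f$ has exactly $m$ zeros, all with $|t|<1$.

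\begin{lemma} \label{lem:annulus}
Let $y=y(W)$, and let $Y$ be a point of $\Pi$ over the fraction field of $\cO$ that is close enough to $y$ in the norm $\|\cdot\|$. Let $0 \leq \rho_0<1$. Suppose that for $\rho_0<|t| \leq 1$ the Pl\"ucker coordinates of $Y$ have no poles and the $\Theta_j(Y)$ have no zeros. Then $$|\Delta_J(Y)|_\rho = |\Delta_J(y)|_\rho \quad \text{for all } J \text{ and all } \rho_0<\rho \leq 1.$$ The required closeness does not depend on $\rho_0$.
\end{lemma}

\begin{proof}
By (M1) we may assume that $Y \in T$, and that $\|\chi(Y)-\chi(y)\|<\|\chi(y)\|$ for each character $\chi$ in the basis of (M3). Then
\begin{equation} \label{eq:char}
|\chi(Y)|_\rho = |\chi(y)|_\rho \quad \text{for all characters } \chi
\end{equation}
whenever $\rho$ is near $1$. Let $\rho_1$ be the infimum of the radii down to which \eqref{eq:char} holds, and suppose that $\rho_1>\rho_0$.

By Lemma \ref{lem:faces} we have $|\omega_f(Y)|_\rho<1$ at $\rho=\rho_1$, and hence for $\rho$ near $\rho_1$. There $|Q_J(Y)|_\rho=1$, so $\log|\chi_J(Y)|_\rho = \log|\Delta_J(Y)|_\rho$ is convex. For $J$ as in (M3), the function $\chi_J(Y)^{-1}$ has no poles in the annulus, so $\log|\chi_J(Y)|_\rho$ is also concave. It is therefore linear near $\rho_1$. Since $\chi_J(y)$ is a monomial in $t$, equation \eqref{eq:char} extends past $\rho_1$, a contradiction.

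So \eqref{eq:char} holds for all $\rho>\rho_0$, and (M2) gives the result.
\end{proof}

The next theorem is the key step of the paper.

\begin{theorem} \label{thm:rig}
Let an $\mathsf H$-step at $i$ turn $W_0$ into an irreducible web of weight $d$, and let $y=y(W_0)$. Then $t^2V_i \subset V_{i+2}$ for every $Y \in \cY_d$ that is close enough to $\bar y$.
\end{theorem}

\begin{proof}
Throughout, $\pi$, $B_j$ and $\Pi$ are those of $y$, and congruences of indices are modulo $N$. Lift $Y$ to a matrix over $\cO$ close to $y$, and put $\cL_j=\sum_{l \geq j} \cO v_l$. Then $\cL_1=\cO^r$, and $\cL_j$ is the preimage of $V_j$ for $1 \leq j \leq N+1$.

For $j \neq i+1$, the bound defining $\cY_d$ and semicontinuity give $\dim V_j(Y)=\dim V_j(\bar y)$. So $\Theta_j(Y)$ is close to the monomial $\Theta_j(y)$ and divisible by it. Their ratio is thus a unit of $\cO$. Hence, for $j \not\equiv i+1$, the $v_l$ with $l \in B_j$ form a basis of $\cL_j$. The coordinates of any given later column in this basis are close to those for $y$.

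{\it Step 1: normalizing the columns.} Put $m^*=m-1$ if $m \equiv i+1$, and $m^*=m$ otherwise. Write $$v_{\pi(m)} = \sum_{l \in B_{m^*}} \kappa_{m,l}\, v_l.$$ Call $(m,l)$ {\it nested} if $l \in B_{m^*}$ and $l>\pi(m)$. For $y$ we have $\kappa_{m,l}=0$ on all nested pairs; when $m \equiv i+1$ this uses $\pi(i)>\pi(i+1)$. We arrange the same for $Y$ by a small periodic substitution $$v_{\pi(m)} \longmapsto v_{\pi(m)} + \sum_{l \,:\, (m,l) \text{ nested}} e_{m,l}\, v_l, \qquad e_{m,l} \in \cO.$$

Modulo periodicity there are finitely many unknowns $e_{m,l}$, and equally many equations $\kappa_{m,l}=0$. The equations are rational in the unknowns, with coefficients in $\cO$ close to those for $y$. If $j \in B_{m^*}$ and $(\pi^{-1}(j),l)$ is nested, then $l>j \geq m^*$ and $\pi^{-1}(l)<\pi^{-1}(j)<m^*$, so $l \in B_{m^*}$. The linearization of $\kappa_{m,l}$ at $y$ is therefore $$e_{m,l} - \sum_{j \in B_{m^*},\ j<\pi(m)} \kappa_{m,j}(y)\, e_{\pi^{-1}(j),\,l},$$ where terms belonging to non-nested pairs are zero. This is unitriangular when the pairs are ordered by $l-\pi(m)$. The implicit function theorem over the Banach algebra $\cO$ gives a small solution.

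The substitution preserves $\cL_j$ and the basis property for $j \not\equiv i+1$. It also preserves $v_{i+1}$ modulo $\cL_{i+2}$. We keep the notation $v_l$ for the new columns.

{\it Step 2: a presentation.} Modulo the span of the $v_l$ with $l \in B_i \setminus \{i,i+1\}$, write $$v_{\pi(i+1)} \equiv \alpha v_i + \beta v_{i+1}, \qquad v_{\pi(i)} \equiv \gamma v_i + \delta v_{i+1}.$$ The elements $\alpha,\beta,\gamma,\delta$ of $\cO$ are close to $0,\beta_0,\gamma_0,\delta_0$. They give a presentation of the length $3$ module $E=\cL_i/\cL_{i+2}=V_i/V_{i+2}$. We have
\begin{equation} \label{eq:det}
\alpha\delta-\beta\gamma = \pm\Theta_{i+2}/\Theta_i = t^3\theta,
\end{equation}
where $\theta$ is a unit whose absolute value is a constant independent of $Y$. Since $Y \in \cY_d$, the vector $v_{i+1}$ generates a submodule of $E$ of length at most $2$. The quotient $\cO/(\alpha,\gamma)$ is then nonzero, so $\alpha(0)=\gamma(0)=0$. Finally, $\beta$ has a single zero $z$, and $|z|<1$.

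{\it Step 3: removing the bridge.} Let $\tilde Y$ be obtained by replacing $v_{i+1}$ with $v_{i+1}+(\alpha/\beta)v_i$. This matrix is close to $y$, and we claim that it lies in $\Pi$.

The span of an interval of columns starting at $m \not\equiv i+1$ does not change. So by Step 1, column $\pi(m)$ of $\tilde Y$ lies in the span of columns $m, \ldots, \pi(m)-1$. The same is true for $m \equiv i+1$, by the choice of $\alpha/\beta$. The determinants $\Theta_j$ with $j \not\equiv i+1$ do not change, and $\Theta_{i+1}(\tilde Y)=\pm\Theta_{i+2}/\beta$. Hence each $B_j$ is the lexicographically first basis, which proves the claim.

We see also that Lemma \ref{lem:annulus} applies to $\tilde Y$ with $\rho_0=|z|$. By Cramer's rule, $\pm\delta\Theta_i$ is the minor of $\tilde Y$ on the set $B_i \setminus \{i+1\} \cup \{\pi(i)\}$. Using Lemma \ref{lem:curve}(3) we get
\begin{equation} \label{eq:delta}
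|\delta|_\rho = |\delta_0|_\rho \leq \|\delta_0\| \rho^2 \quad \text{for } |z|<\rho \leq 1.
\end{equation}

{\it Step 4: the zero of $\beta$.} Suppose that $z \neq 0$. Then \eqref{eq:det}, \eqref{eq:delta} and $\alpha(0)=0$ give $$\|\theta\|\,|z|^3 = |\alpha(z)|\,|\delta(z)| \leq \|\alpha\|\,\|\delta_0\|\,|z|^3.$$ This is impossible when $\|\alpha\|$ is small. So $z=0$, and then \eqref{eq:delta} gives $\delta(0)=0$. All four of $\alpha,\beta,\gamma,\delta$ vanish at $0$, so $E$ is not cyclic. As $E$ has length $3$, it follows that $t^2E=0$.
\end{proof}

\section{Multiplicities} \label{sec:mult}

Let $k=3$ and $R_s=\C[t]/P_s$, with basis $1,t,t^2$. Let $\cA$ be the affine space of pairs $(s,Y)$, where $Y$ is an $r \times N$ matrix over $R_s$. The submodules $V_j \subset R_s^r$ are defined as before.

For a state $g$ of weight $d$, let $\cX_g \subset \cA$ be defined by $s \neq 0$ and the following condition: column $i$ of $Y(s\zeta_c)$ lies outside the span of the later columns exactly when $c \in g_i$. The fibers of $\cX_g$ are irreducible. Their dimension is $\sum i d_i$ plus a constant depending only on $r$ and $N$. The cycle $[\cX_g]_0$ is supported on $\cY_d$, and we write $m_Z(g)$ for the multiplicity of a variety $Z$ in it.

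\begin{theorem} \label{thm:mult}
For every irreducible web $W$ of weight $d$ there is an irreducible component $Z_W$ of $\cY_d$ that contains $\bar y(W)$ and satisfies $m_{Z_W}(g)=W(g)$ for all states $g$.
\end{theorem}

\begin{proof}
We use induction along the steps of Lemma \ref{lem:steps}. For the empty web, the closure of $\cX_g$ is the linear space $v_{r+1}=\dots=v_N=0$, and the statement is clear.

Let a step at $i$, with parameters $p,q,a$, turn $W_0$ into $W$. Put $Z_0=Z_{W_0}$ and $y=y(W_0)$. For $0 \leq j \leq a$, let $d^j$ be the weight with entries $(p-j,q+j)$ at $i,i+1$ and the same entries as $d$ elsewhere. Let $U \subset \cA$ be the locus where $\dim V_l=d_l+\dots+d_N$ for all $l \neq i+1$. On $U$ the modules $E=V_i/V_{i+2}$ form a vector bundle of rank $p+q$.

Let $\Omega$ be the part of $U$ where $s=0$, $t^pE=0$, and $t^{p-1}v_i \neq 0$ in $E$. Let $\Omega_0 \subset \Omega$ be the part where $t^qv_{i+1}=0$ in $E$. Then $\bar y \in \Omega_0$, by Lemma \ref{lem:curve}. On $\Omega$ the vector $v_i$ generates a direct summand of $E$ of length $p$. So there is a unique polynomial $b=\sum_{m<p-q} b_mt^m$ with $t^qv_{i+1}=t^qb\,v_i$ in $E$, and it depends regularly on the point. This gives an isomorphism $$\Omega_0 \times \C^{p-q} \longrightarrow \Omega, \qquad (Y',b) \longmapsto Y'x_i(b).$$ Under it, $\Omega \cap \cY_{d^j}$ is the locus where $t^{p-q-j}$ divides $b$. Let $Z_j$ be the closure of the part of this locus where $Y' \in Z_0$.

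Suppose that $Z' \subset \cY_{d^j}$ is closed, irreducible and contains $\bar y$. We claim that $Z' \cap \Omega$ is open in $Z'$. Only the condition $t^pE=0$ needs checking, and it is automatic if $p=3$ or $q=0$. For an $\mathsf H$-step it holds near $\bar y$ by Theorem \ref{thm:rig}. A neighborhood of $\bar y$ for the absolute value is Zariski dense in $Z'$, so the condition holds on all of $Z' \cap U$. This proves the claim. In particular the notation $Z_j$ is consistent for $j=0$.

If moreover $Z' \supset Z_0$, then the projection of $Z' \cap \Omega$ to $\Omega_0$ is irreducible and contains $Z_0 \cap \Omega_0$. It lies in $Z_0$, since $Z_0$ is a component of $\cY_{d^0}$. We conclude that
\begin{equation} \label{eq:unique}
Z_j \text{ is the only component of } \cY_{d^j} \text{ containing } Z_0.
\end{equation}

Now let $g$ be a state of weight $d^j$, where $j \geq 1$. On $\overline{\cX}_g \cap U$, which is open in $\overline{\cX}_g$, consider the section $$\varphi = v_i \wedge tv_i \wedge \dots \wedge t^{p-j-1}v_i \wedge v_{i+1} \wedge tv_{i+1} \wedge \dots \wedge t^{q+j-1}v_{i+1}$$ of $\det E$. For $s \neq 0$ the module $E$ splits according to colors. For $c \in g_{i+1} \setminus g_i$ the summand is a line, and the component $\beta_c$ of $v_{i+1}$ in it is a local equation for $\cX_{g^c}$. The determinant $\varphi$ is block triangular with two Vandermonde blocks, and it equals a unit times $\prod_c \beta_c$. So for $s \neq 0$ the divisor of $\varphi$ is $\sum_c [\overline{\cX}_{g^c}]$.

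On $Z_j \cap \Omega$, substituting $v_{i+1}=v'_{i+1}+bv_i$ shows that $\varphi$ is a unit times $(b_{p-q-j})^j$. So it vanishes to order $j$ along $Z_{j-1}$. By \eqref{eq:unique}, no component of $[\cX_g]_0$ other than $Z_j$ contains $Z_{j-1}$. We intersect $\overline{\cX}_g$ with $s=0$ and with $\varphi=0$ in both orders \cite[Theorem 2.4]{Fu}, and compare the coefficients of $Z_{j-1}$. This gives $$j\, m_{Z_j}(g) = \sum_c m_{Z_{j-1}}(g^c).$$ Hence $m_{Z_a}=\Phi_i^aW_0/a!$, which is $W$ by \eqref{eq:step}. Put $Z_W=Z_a$.

For a bridge, $\bar y(W) \in Z_a$ by construction. For a slide, $Z_a$ contains $\bar y\,x_i(b)$ for every constant $b$. Being a component of $\cY_d$, it is stable under scaling columns and under adding multiples of later columns to earlier ones. So it contains the matrix with columns $(-v_{i+1},\, v_i+b^{-1}v_{i+1})$ at $i,i+1$ for every $b \neq 0$. Setting $b^{-1}=0$ gives $\bar y(W)$.
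\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
List the boundary of $D$ as the sources $n, \ldots, 1$ followed by the sinks $1, \ldots, n$. Then $D$ has weight $d=(2^n,1^n)$, with $r=n$. Boundary labelings correspond to states by the rules $a \in I_c \Leftrightarrow c \notin g_{n+1-a}$ and $b \in J_c \Leftrightarrow c \in g_{n+b}$. Under this correspondence $D(g)=|L_{D,g}|$.

Let $\cA^\circ \subset \cA$ be the locus where $\dim V_j=d_j+\dots+d_N$ for all $j$ and the first $n$ columns form a basis of $R_s^n$. The variety $Z_D$ meets $\cA^\circ$. Indeed, the first $n$ columns of $\bar y(D)$ generate $R_0^n$ modulo $V_{n+1}$, so adding suitable combinations of later columns turns them into a basis.

A point of $\cA^\circ$ gives an $n$-dimensional space $V=V_{n+1}$, the operator $u$ of multiplication by $t$, and two flags $$F_a = V \cap (R_sv_{n+1-a}+\dots+R_sv_n), \qquad F'_b=V_{n+1+b}.$$ Let $\tilde\cA$ be the $GL_n$-bundle over $\cA^\circ$ of choices of a basis of $V$. It maps to the variety of quadruples $(s,u,F,F')$ with $P_s(u)=0$. A point in a fiber of this map consists of the following data.
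\begin{enumerate}
\item A basis $v_1, \ldots, v_n$ of $R_s^n$.
\item Vectors in $F'_{b-1} \setminus F'_b$ for $1 \leq b \leq n$.
\item For each $a$, an $R_s$-linear map $V \to R_s$ that vanishes on $F_{a-1}$ but not on $F_a$. This is the coordinate along $v_{n+1-a}$ of the embedding $V \subset R_s^n$.
\end{enumerate}
Taking the coefficient of $t^2$ identifies $\mathrm{Hom}_{R_s}(V,R_s)$ with the dual space $V^*$, compatibly with submodules. So $\tilde\cA$ is an open subset of a vector bundle over the variety of quadruples, and it meets every fiber.

Thus both projections from $\tilde\cA$ are smooth and surjective, with irreducible fibers. The varieties $\cX_g \cap \cA^\circ$ and $\cS_g$ have the same preimage. Hence the components of $[\cX_g]_0$ that meet $\cA^\circ$ correspond to the components of $[\cS_g]_0$, with the same multiplicities. Let $\Lambda_D$ correspond to $Z_D$. Theorem \ref{thm:mult} gives $m_{\Lambda_D}(g)=|L_{D,g}|$ for all $g$.

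These functions of $g$ are linearly independent, so $D \mapsto \Lambda_D$ is injective. By Theorems \ref{thm:st}(2) and \ref{thm:P}, there are as many irreducible webs as components with $u^3=0$, so it is bijective. Finally, $$\sum_D |L_{D,g}|\, \Imm_D = \Delta_g = \sum_D |L_{D,g}|\, \Imm_{\Lambda_D}$$ for all $g$. Linear independence gives $\Imm_D=\Imm_{\Lambda_D}$.
\end{proof}

\section{Concluding remarks} \label{sec:con}

It was also asked in \cite{P} how web immanants relate to Kazhdan-Lusztig immanants. Theorem \ref{thm:main} reduces this to known geometry, which we have not used above. By Ginzburg's limit formula \cite{Gi}, the cycle $[\cS_w]_0$ is the characteristic cycle of the standard perverse sheaf on $O_w$. By the Kazhdan-Lusztig multiplicity formula, the Kazhdan-Lusztig immanant of $v$ then corresponds to the characteristic cycle of the intersection complex of $\overline{O}_v$. So Kazhdan-Lusztig immanants are nonnegative combinations of Steinberg immanants, and Theorem \ref{thm:st}(3) refines the Schur positivity proved in \cite{H, RS2}. For $4321$-avoiding $v$ only web immanants occur. This positivity runs opposite to the direction one would need in order to deduce Corollary \ref{cor:schur} from Haiman's theorem.

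Theorem \ref{thm:st} holds for all $k$, but we have no diagrammatic description of the Steinberg immanants for $k \geq 4$. The proof for $k=3$ uses that every irreducible web is a reduced plabic graph whose face weights are regular at $t=0$. We do not know of a basis of webs with this property in higher rank.

Formula \eqref{eq:int} expresses the Schur coefficients as intersection numbers. We do not obtain a combinatorial rule for them, such as the one in \cite{NP} for Temperley-Lieb immanants. We also leave open whether $\sum f(w)x_w$ is Schur positive whenever $f$ is nonnegative on all products of the elements $z_{[i,j]}$; compare the conjectures in \cite{Ste2}.

\end{document}
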